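\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\rm(\alph*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\ph}{\varphi}
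\newcommand{\ro}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\begin{document}

\title[Weyl's law for Lévy processes with completely monotone jumps]{Weyl's law and completeness of eigenfunctions for Lévy processes with completely monotone jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the spectrum of an asymmetric Lévy process with completely monotone jumps, killed upon leaving an interval of length $L$. Unless the process is monotone or compound Poisson, we prove that: (a) the generalised eigenfunctions of its non-self-adjoint generator are complete; (b) the eigenvalues obey Weyl's law $\lambda_n \sim f(2\pi n/L)$ as $n \to \pm\infty$, where $f$ is the characteristic exponent. No scaling or sector condition is required. Under a weak scaling condition the relative error is of order $1/|n|$, up to a logarithmic factor. As an application, we obtain an eigenfunction expansion of the transition density. The proof combines a trace class comparison with the process on a circle and a resolvent estimate which is governed by a single jump across the whole interval.
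\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This article deals with a one-dimensional Lévy process $X_t$ with \emph{completely monotone jumps}, killed at the first exit time $\tau$ from a bounded interval $(0,L)$. Thus, the Lévy measure has a density $\nu$ such that $\nu(x)$ and $\nu(-x)$ are completely monotone on $(0,\infty)$, while the drift and the Gaussian part are arbitrary. This class goes back to Rogers~\cite{r83}, and it includes stable, tempered stable, variance gamma and hyperexponential processes. Kwaśnicki~\cite{k19} developed its fluctuation theory with a view to a spectral theory of asymmetric Lévy processes. Our objective is to establish the two basic results of such a theory in an interval: completeness of eigenfunctions and Weyl's law.

Let $f$ be the characteristic exponent, $\ex e^{i\xi X_t} = e^{-t f(\xi)}$, and let $-A$ be the generator of the semigroup $P_t u(x) = \ex^x[u(X_t); t < \tau]$ on $L^2(0,L)$. A \emph{generalised eigenfunction} is an element of the kernel of some power of $A - \lambda$.

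\begin{theorem}
\label{thm:main}
Let $X_t$ be a Lévy process with completely monotone jumps. Assume that $X_t$ is not a compound Poisson process, and that neither $X_t$ nor $-X_t$ is a subordinator. Then for every $L > 0$ the operator $A$ has compact resolvent, and the following statements hold.
\begin{enumerate}
\item The generalised eigenfunctions of $A$ are linearly dense in $L^2(0,L)$.
\item The eigenvalues of $A$, repeated according to algebraic multiplicity, can be arranged in a sequence $\lambda_n$, $n \in \Z$, such that
\begin{equation}\label{eq:weyl}
 \lim_{n \to \pm\infty} \frac{\lambda_n}{f(2\pi n/L)} = 1 .
\end{equation}
\item The ratio in~\eqref{eq:weyl} is $1 + O(|n|^{-1}\log^5|n|)$, provided that
\begin{equation}\label{eq:scaling}
 \liminf_{r \to \infty} |f(2r)/f(r)| > 1 .
\end{equation}
\item With finitely many exceptions, every eigenvalue $\lambda$ satisfies
\[
 |\lambda - f(x)| \le C\, |f(x)|\, \frac{\log|x|}{L|x|}
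\]
for some real $x$ with $|x| \ge 2$. Here $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

Both exclusions are necessary. For a compound Poisson process $A$ is bounded, and for every other monotone process the spectrum of $A$ is empty. In particular, exponentially distributed downward jumps of arbitrarily small intensity turn the empty spectrum of a stable subordinator into one which obeys~\eqref{eq:weyl}. For general Lévy measures Weyl's law is false; see Example~\ref{ex}. The case of the Brownian motion shows that the error in~(c) is optimal up to the logarithmic factor.

Part~(d) implies that the fractional Laplace operator with a non-zero drift has only finitely many real eigenvalues; see Corollary~\ref{cor:real}. Our estimates also lead to an eigenfunction expansion of the transition density, that is, of the kernel $p_t(x,y)$ of $P_t$.

\begin{theorem}
\label{thm:series}
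In the setting of Theorem~\ref{thm:main}, assume that~\eqref{eq:scaling} holds and that $\re f(r)/\log^5 r \to \infty$ as $r \to \infty$. Then there is an increasing sequence $q_j \to \infty$ with the following property. If $Q_j$ is the Riesz projection of $A$ for the eigenvalues in $\{|\lambda| < q_j\}$, then for every $t > 0$ the operators $P_t Q_j$ converge to $P_t$ in norm, and their kernels converge to $p_t(x,y)$ in $L^\infty((0,L)^2)$.
\end{theorem}

A simple eigenvalue $\lambda$ with eigenfunction $u$ contributes to this expansion the term $e^{-t\lambda} u(x) u(L-y) / \int_0^L u(z) u(L-z)\, dz$.

Section~\ref{sec:pre} collects known facts and outlines the argument. The geometry of the curve $f(\R)$ is studied in Section~\ref{sec:curve}. In Section~\ref{sec:circle} we compare $A$ with its periodic counterpart, and in Section~\ref{sec:res} we estimate the resolvent of $A$. Both theorems are proved in Section~\ref{sec:count}. The proof of a technical factorisation lemma is postponed to Section~\ref{sec:proof}.

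For symmetric processes $A$ is self-adjoint, so completeness is automatic, and much is known about the eigenvalues. Weyl's law is due to Blumenthal and Getoor~\cite{bg59}, finer asymptotic formulae are given in~\cite{kkm16,kkms10,k12,z26}, and two-sided bounds in~\cite{kw26}. These works depend on the spectral theorem or on variational principles. For asymmetric processes, eigenfunction expansions have been found in a half-line~\cite{kk18,k22} and in the punctured line~\cite{m21}. The lack of general results for non-normal transition operators, even compact ones, is discussed in the introduction to~\cite{k22}.

In an interval, Bertoin~\cite{b97} studied the principal eigenvalue for processes with one-sided jumps. Eigenvalue problems for a one-sided fractional derivative lead to zeroes of Mittag-Leffler functions, and their theory goes back to Dzhrbashyan~\cite{d70}; see also~\cite{a00}. The closest predecessors of~\eqref{eq:weyl} that we know of are the results of Pal'tsev on non-self-adjoint convolution operators with rational symbols~\cite{p72} or homogeneous kernels~\cite{p03}. For a related composition of left and right fractional derivatives, Deng and Li~\cite{dl22} confine the eigenvalues to a sector, and they ask whether finitely many of them are real. For some processes, such as strictly stable ones, completeness can be approached through Lidskii's theorem on sectorial operators (see~\cite[Chapter~V]{gk69}). That theorem gives no asymptotic formula for the eigenvalues, and it does not apply when the drift dominates the jumps.

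We borrow three ideas from earlier work. Reduction of a problem in an interval to a coupled pair of problems in half-lines is classical; see~\cite{p03,r72}. Widom~\cite{w90} used Fourier coefficients of the ratio of Wiener--Hopf factors to study Toeplitz determinants with non-zero index, and deduced that the eigenvalues of certain large Toeplitz matrices follow the range of the symbol. Counting eigenvalues by estimating a perturbation determinant along a contour is the method of Markus and Matsaev~\cite{mm82}.

We end this section with some notation. The open upper and lower half-planes are denoted by $\C_+$ and $\C_-$. Functions on $(0,L)$ are extended by zero, and $\hat u(\xi) = \int e^{i\xi x} u(x)\, dx$. We write $R(\lambda) = (A-\lambda)^{-1}$, and $N(q)$ is the number of eigenvalues of $A$ with $|\lambda| \le q$, counted with algebraic multiplicity. The trace norm of an operator is $\|\cdot\|_{\mathrm{tr}}$. Positive constants $C$ and $c$ may change from line to line; unless they are called absolute, they may depend on the process and on $L$.

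\section{Lévy processes killed outside an interval}
\label{sec:pre}

Except in Example~\ref{ex}, the process $X_t$ satisfies the assumptions of Theorem~\ref{thm:main}.

\subsection{Rogers functions}

In the terminology of~\cite{k19}, $f$ is a \emph{Rogers function}. By~\cite[Theorem~3.3]{k19}, it has the representations
\begin{align}
 f(\xi) & = a\xi^2 - ib\xi + \int_{\R\setminus\{0\}} \biggl(\frac{\xi}{\xi+is} + \frac{i\xi\sign s}{1+|s|}\biggr) \frac{\mu(ds)}{|s|} , \label{eq:int} \\
 f(\xi) & = c \exp\biggl(\frac1\pi \int_\R \biggl(\frac{\xi}{\xi+is} - \frac{1}{1+|s|}\biggr) \frac{\ph(s)}{|s|}\, ds\biggr) . \label{eq:exp}
\end{align}
Here $a \ge 0$, $b \in \R$, $0 \le \ph \le \pi$ and $\int |s|^{-1}(1+|s|)^{-2} \mu(ds) < \infty$. We normalise $\mu$ so that $\nu(x) = \int_{(0,\infty)} e^{-sx} \mu(ds)$ for $x > 0$. These formulae extend $f$ to a zero-free holomorphic function in $\C \setminus i\R$, with $f(-\bar\xi) = \ol{f(\xi)}$ and
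\begin{equation}\label{eq:prime}
 |f'(\xi)/f(\xi)| \le \pi/|\re\xi| ;
\end{equation}
see~\cite[Section~3.4]{k19}. On $\R$ we have $\re f \ge 0$ and $f(0) = 0$. Since $X_t$ is not a compound Poisson process, $f$ is unbounded on $\R$.

\subsection{Wiener--Hopf factors}

Fix $q > 0$, and let $S$ be an independent exponential time with rate $q$. Let $\ol X_S$ and $\ul X_S$ be the supremum and the infimum of $X_t$ over $[0,S]$, and define
\[
 1/\psi_+(\xi) = \ex e^{-\xi \ol X_S} , \qquad 1/\psi_-(\xi) = \ex e^{\xi \ul X_S} .
\]
The dependence on $q$ is suppressed in the notation. The Wiener--Hopf factorisation reads $1 + f(\xi)/q = \psi_+(-i\xi)\psi_-(i\xi)$ for $\xi \in \R$. By the theorem of Rogers (\cite{r83}; see also~\cite[Theorem~1.1]{k19}), $\psi_\pm$ are complete Bernstein functions. Hence $1/\psi_\pm$ are Stieltjes functions, that is, $\ol X_S$ and $-\ul X_S$ are mixtures of exponential variables:
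\[
 \frac{1}{\psi_\pm(\xi)} = \int_{(0,\infty]} \frac{s}{s+\xi}\, \varpi_\pm(ds)
\]
for some probability measures $\varpi_\pm$. Since $f$ is unbounded, at most one of these measures charges $\infty$. Consequently, $X_S$ has a density $qU(x)$, where
\begin{equation}\label{eq:U}
 U(\pm x) = \frac1q \int_{(0,\infty)} \frac{s e^{-sx}}{\psi_\mp(s)}\, \varpi_\pm(ds) , \qquad x > 0 .
\end{equation}
As $\psi_\pm - 1$ are Bernstein functions which vanish at $0$, for $\re\xi \ge 0$ we have
\begin{equation}\label{eq:psi}
 |\psi_\pm(\xi)| \ge 1 , \qquad |\psi_\pm(\xi) - 1| \le C(1+|\xi|)(\psi_\pm(1) - 1) .
\end{equation}
Note that $\psi_\pm(1) \to 1$ as $q \to \infty$.

\subsection{The killed process}

The operators $P_t$ form a strongly continuous semigroup of contractions. They commute with complex conjugation, so the spectrum of $A$, with multiplicities, is symmetric about $\R$, and $\|R(\bar\lambda)\| = \|R(\lambda)\|$. We record an immediate consequence of Theorem~\ref{thm:main}(d), and then we illustrate the role of our assumptions.

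\begin{corollary}
\label{cor:real}
If $r\,|\Arg f(r)|/\log r \to \infty$ as $r \to \infty$, then $A$ has only finitely many real eigenvalues. This applies to every asymmetric strictly stable process which is not monotone, and to $f(\xi) = |\xi|^\gamma - ib\xi$ whenever $0 < \gamma < 2$ and $b \ne 0$.
\end{corollary}

\begin{example}
\label{ex}
(a) If $X_t$ is a subordinator, then $\|P_t\| \le \pr(X_t < L) \le e^{sL - tf(is)}$ for all $s > 0$. Unless $X_t$ is a compound Poisson process, $f(is) \to \infty$ as $s \to \infty$, and so the spectrum of $A$ is empty.

(b) Suppose that $X_t + t$ is the standard Poisson process, and $1 < L < 2$. Then $Au(x) = u'(x) + u(x) - u(x+1)$, with the boundary condition $u(0^+) = 0$. Up to a factor, a solution of $Au = \lambda u$ is equal to $e^{(\lambda-1)x}$ on $(L-1,L)$ and to $e^{(\lambda-1)x}(1 + e^{\lambda-1}(x-L+1))$ on $(0,L-1)$. The eigenvalues are therefore $1 - \log(L-1) + 2\pi i n$, and they are simple. On the other hand, $f(2\pi n/L) \sim 2\pi i n/L$.
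\end{example}

By Hunt's switching identity~\cite[Theorem~II.5]{b96}, the reflection $x \mapsto L-x$ is a unitary equivalence between $P_t$ and $P_t^*$. The adjoints are more convenient for us, and \emph{from now on $A$ and $P_t$ stand for $A^*$ and $P_t^*$}. With this convention, the strong Markov property shows that $u = (A+q)^{-1} g$ is given by
\begin{equation}\label{eq:dynkin}
 u(y) = \int_0^L g(x) \Bigl(U(y-x) - \ex^x\bigl[e^{-q\tau} U(y - X_\tau)\bigr]\Bigr) dx
\end{equation}
for almost all $y \in \R$.

\subsection{Main idea of the proof}

The numbers $f(2\pi n/L)$ are the eigenvalues of the normal operator $A_0$ which corresponds to $X_t$ taken modulo $L$. The theorem of Rogers implies that the resolvents of $A$ and $A_0$ at $-q$ differ by at most $3/q$ in the trace norm. This yields an upper bound for their perturbation determinant. Such a bound is equally true for subordinators, so a lower bound is essential, and this amounts to an estimate of $R(\lambda)$.

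The difficult case is when $f(\R)$ winds around $\lambda$. Then one of the two half-line problems has a kernel, and the other one has a cokernel. We show that the two are coupled with a coefficient asymptotic to a multiple of $\nu(L)/\lambda$ or $\nu(-L)/\lambda$. Thus, $A - \lambda$ is invertible because the process can cross the interval in one jump against its prevailing direction, and the norm of the inverse is only polynomial in the frequency. Weyl's law then follows from the argument principle. Completeness follows because on suitable circles the mean value of $\log^+\|R(\lambda)\|$ is $O(\log|\lambda|)$.

\section{The curve traced by a Rogers function}
\label{sec:curve}

\subsection{Modulus and argument}

For $r > 0$ we define
\[
 \alpha(r) = \frac1\pi \int_\R \frac{2r^2|s|}{(r^2+s^2)^2}\, \ph(s)\, ds , \qquad w(r) = \frac1\pi \int_\R \frac{r}{r^2+s^2}\, \ph(s)\, ds .
\]
Then $0 < \alpha \le 2$ and $w \le \pi$. By~\eqref{eq:exp},
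\[
 r\,(\log|f|)'(r) = \alpha(r) , \qquad |\Arg f(r)| \le w(r) , \qquad r\,|f'(r)/f(r)| \le w(r) .
\]
In particular, $|f(r)|$ increases strictly from $0$ to $\infty$, and $|f(r)| \le Cr^2$ for $r \ge 1$. Furthermore, $r^2\alpha(r)$ is increasing and $r^{-2}\alpha(r)$ is decreasing, so that $\alpha(r) \ge cr^{-2}$ for $r \ge 1$.

\begin{lemma}
\label{lem:curve}
Let $r, x > 0$ and $t = \bigl|\log|f(x)/f(r)|\bigr|$. Then:
\begin{enumerate}
\item $w(r) \le C\sqrt{\alpha(r)}$;
\item $t \ge \frac14 \alpha(r) |\log(x/r)|$ if $x \in [r/2, 2r]$, and $t \ge \frac38 \alpha(r)$ otherwise;
\item $|\Arg f(x) - \Arg f(r)| \le C \min\{\sqrt t,\, t/\alpha(r)\}$;
\item if $r < x$ and $0 < \eps \le 1$, then
\[
 \int_r^x \min\Bigl\{1, \frac{w(z)}{\eps}\Bigr\} \frac{dz}{z} \le C\Bigl(\frac t\eps + \log\frac2\eps\Bigr) .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Substituting $s = r\tan\theta$, we get $\pi w = \int \ph\, d\theta$ and $\pi\alpha = \int |\sin 2\theta|\, \ph\, d\theta$. The set where $|\sin 2\theta| < \eta$ has measure at most $C\eta$. Hence $w \le C\eta + \alpha/\eta$ for every $\eta > 0$, and (a) follows. Part~(b) is obtained by integrating $\alpha(z) \ge \alpha(r)\min\{z/r, r/z\}^2$ with respect to $dz/z$.

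If $x \in [r/2,2r]$, the left-hand side of~(c) is at most $|\int_r^x w(z)\, dz/z|$. This is at most $C\sqrt t$ by~(a) and the Cauchy--Schwarz inequality, and at most $\pi|\log(x/r)| \le 4\pi t/\alpha(r)$ by~(b). For other $x$, part~(b) gives $\alpha(r), \alpha(x) \le \frac83 t$. The left-hand side of~(c) is then bounded by $w(r) + w(x) \le C\sqrt t$, and also by $\pi \le Ct/\alpha(r)$.

In~(d) we may assume that $x \ge 2r$. The ranges $|s| \le r$ and $|s| \ge x$ contribute to $w(z)$ at most $2r/z$ and $2z/x$, respectively. Each of them therefore contributes at most $1 + \log(2/\eps)$ to the integral. The contribution of $r < |s| < x$ to $\int_0^\infty w(z)\, dz/z$ is equal to $\frac12 I$, where $I = \int_{r<|s|<x} \ph(s)|s|^{-1} ds$. Finally,
\[
 t = \frac1\pi \int_\R \frac{s^2(x^2-r^2)}{(x^2+s^2)(r^2+s^2)}\, \frac{\ph(s)}{|s|}\, ds \ge \frac{3I}{16\pi} . \qedhere
\]
\end{proof}

\subsection{Regular radii}

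In general, $f$ may be nearly constant over very long ranges of scales. The following definition allows us to avoid them.

\begin{definition}
Let $\chi(x) = \log|f(x)| + x^{-1/4}$. A number $r > 1$ is \emph{regular} if $\chi(x) \le \chi(r)$ for all $x \in [1,r]$.
\end{definition}

We have $r\chi'(r) = \alpha(r) - \frac14 r^{-1/4}$. Thus, if $r$ is regular, then
\begin{equation}\label{eq:regular}
 \alpha(r) \ge \tfrac14 r^{-1/4} , \qquad \log|f(r)/f(x)| \ge cx^{-1/4} \quad \text{for } 1 \le x \le r/2 .
\end{equation}

\begin{lemma}
\label{lem:regular}
\begin{enumerate}
\item For every $\eps > 0$ and all sufficiently large $q$ there is a regular $r$ such that $q \le |f(r)| \le e^\eps q$.
\item There are arbitrarily large regular $r$ such that $w(r)\log r \le C\log|f(r)|$.
\item If~\eqref{eq:scaling} holds, then every sufficiently large $r$ is regular and satisfies $\alpha(r) \ge c$.
\end{enumerate}
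\end{lemma}

\begin{proof}
The function $\chi$ tends to infinity. For~(a), take the least $r \ge 1$ such that $\chi(r) = \log q + \eps$. For~(c), note that $\log|f(2r)/f(r)| \le \frac32\alpha(r)$. Hence $\alpha(r) \ge c$ and $\chi'(r) > 0$ for large $r$.

To prove~(b), suppose first that there are arbitrarily large $r'$ which are not regular. Let $r$ maximise $\chi$ on $[1,r']$. If $r'$ is large, then $r$ is large and regular, and $\chi'(r) = 0$. Therefore, $w(r) \le Cr^{-1/8}$ by Lemma~\ref{lem:curve}(a), which is sufficient.

Suppose now that all large $r$ are regular, and let $y(r) = \int_1^r w(z)\, dz/z$. If we had $w(r)\log r > 2y(r)$ for all large $r$, then $y(r)/\log^2 r$ would be eventually increasing, contrary to $y(r) \le \pi\log r$. Thus, $w(r)\log r \le 2y(r)$ for arbitrarily large $r$, and $y(r) \le C\log|f(r)|$ by Lemma~\ref{lem:curve}(d) with $\eps = 1$.
\end{proof}

\subsection{A neighbourhood of the curve}

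Given $K > 0$, we define
\begin{align*}
 \Omega & = \{x + iy : |y| \le K\log(1+|x|)\} , \\
 E & = \bigcup_{x \in \R,\ |x| \ge 2} \Bigl\{\lambda \in \C : |\lambda - f(x)| \le 8K|f(x)|\frac{\log|x|}{|x|}\Bigr\} .
\end{align*}
The upper and the lower boundary curves of $\Omega$, oriented from left to right, are denoted by $\Gamma_+$ and $\Gamma_-$. The value of $K$ is fixed after Lemma~\ref{lem:factor}. In that lemma and in the next one, constants may depend on $K$.

For $\lambda \notin f(\R)$, let $r(\lambda) > 0$ be the solution of $|f(r)| = |\lambda|$, and let
\[
 d(\lambda) = \dist(\lambda, f(\R))/|\lambda| \in (0,1] .
\]
The \emph{index} $k(\lambda)$ is equal to $\pm1$ if $\pm\Arg f(r(\lambda)) > |\Arg\lambda|$, and to $0$ otherwise.

\begin{lemma}
\label{lem:E}
If $\lambda \notin E$ and $|\lambda|$ is large enough, then $d(\lambda) \ge c\, r(\lambda)^{-2}$, and for $\xi \in \Omega$,
\begin{equation}\label{eq:E}
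 |\lambda - f(\xi)| \ge c\, \frac{|\lambda| + |f(\xi)|}{1+|\xi|} , \qquad |f(\xi)| \le C(1+|\xi|)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $x = \re\xi$. By~\eqref{eq:prime}, $|\log f(\xi) - \log f(x)| \le \pi K|x|^{-1}\log(1+|x|) \le \pi K$. Thus, $|f(\xi)|$ is comparable with $|f(x)|$, which proves the second bound in~\eqref{eq:E}. The first one is clear when $|\lambda| \ge 2|f(\xi)|$. In the opposite case $|x|$ is large, so that $|f(\xi) - f(x)| \le 4K|f(x)||x|^{-1}\log|x|$. Since $\lambda \notin E$, it follows that $|\lambda - f(\xi)| \ge 4K|f(x)||x|^{-1}\log|x|$, and~\eqref{eq:E} is proved.

Let $r = r(\lambda)$. For real $x$ with $|x| \le 2r$ we have $|\lambda - f(x)| \ge c|\lambda|/r$ by~\eqref{eq:E}. For $|x| > 2r$, Lemma~\ref{lem:curve}(b) gives $|f(x)| - |\lambda| \ge \frac38\alpha(r)|\lambda| \ge c|\lambda|r^{-2}$.
\end{proof}

\section{Comparison with the process on a circle}
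\label{sec:circle}

\subsection{A trace class estimate}

Let $A_0$ be the normal operator on $L^2(0,L)$ with eigenfunctions $e^{-2\pi i n y/L}$ and eigenvalues $f(2\pi n/L)$, $n \in \Z$. Its resolvent is compact, and
\[
 (A_0+q)^{-1} g(y) = \int_0^L g(x) \sum_{j \in \Z} U(y - x + jL)\, dx .
\]
For $s \in \R$, let $e_s$ be the function $e^{sy}$ normalised in $L^2(0,L)$. For $s > 0$, let
\[
 g_s^+(x) = \ex^x\bigl[e^{-q\tau - s(X_\tau - L)}; X_\tau \ge L\bigr] , \qquad g_s^-(x) = \ex^x\bigl[e^{-q\tau + sX_\tau}; X_\tau \le 0\bigr] .
\]

\begin{proposition}
\label{prop:trace}
For all $q, s > 0$ we have
\begin{equation}\label{eq:gs}
 \|g_s^\pm\|_2 \le \psi_\pm(s)/\sqrt{8s} .
\end{equation}
The operator $V = (A+q)^{-1} - (A_0+q)^{-1}$ has the form
\begin{equation}\label{eq:V}
 Vg = \int_\R \langle g, v_s\rangle\, e_s\, \varpi(ds) , \qquad \text{where} \quad \int_\R \|v_s\|_2\, \varpi(ds) \le \frac3q ,
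\end{equation}
for some measure $\varpi$ and some $v_s \in L^2(0,L)$. In particular, $\|V\|_{\mathrm{tr}} \le 3/q$, and $A$ has compact resolvent.
\end{proposition}

\begin{proof}
If $X_\tau \ge L$, then the process is at its running supremum at time $\tau$. By the strong Markov property, with $z = L-x$,
\[
 \frac{g_s^+(x)}{\psi_+(s)} \le \ex^0\bigl[e^{-s(\ol X_S - z)}; \ol X_S \ge z\bigr] = \int_{(0,\infty)} \frac{v}{v+s}\, e^{-vz}\, \varpi_+(dv) .
\]
The norm of the integrand in $L^2((0,\infty), dz)$ is $\sqrt{v/2}/(v+s) \le 1/\sqrt{8s}$. The function $g_s^-$ is treated in the same way, and~\eqref{eq:gs} follows.

By~\eqref{eq:dynkin}, the kernel of $-V$ is $\ex^x[e^{-q\tau}U(y-X_\tau)] + \sum_{j \ne 0} U(y-x+jL)$. According to~\eqref{eq:U}, the event $X_\tau \ge L$ and the terms with $j < 0$ contribute
\[
 \frac1q \int_{(0,\infty)} \frac{se^{-s(L-y)}}{\psi_+(s)} \biggl(g_s^+(x) + \frac{e^{-sx}}{1-e^{-sL}}\biggr) \varpi_-(ds) .
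\]
The integrand is the kernel of a rank one operator, with range spanned by $e_s$. Both exponentials have squared norm $(1-e^{-2sL})/(2s)$, and $\psi_+(s) \ge 1$. Hence, by~\eqref{eq:gs}, the norm of this operator is at most $\frac14 + \frac12(1+e^{-sL}) \le \frac54$. The event $X_\tau \le 0$ and the terms with $j > 0$ give a similar expression, which involves $e_{-s}$.
\end{proof}

\subsection{The perturbation determinant}

Fix a large $r$, and write $q = |f(r)|$ and $\alpha = \alpha(r)$. For $\lambda$ outside the spectrum of $A_0$ we define
\[
 W(\lambda) = (A_0+q)(A_0-\lambda)^{-1} , \quad T(\lambda) = -(\lambda+q)W(\lambda)V , \quad \Delta(\lambda) = \det(1 + T(\lambda)) .
\]
Then $W^{-1} = 1 - (\lambda+q)(A_0+q)^{-1}$ and $W^{-1}(1+T) = 1 - (\lambda+q)(A+q)^{-1}$. Thus, $\Delta$ is the perturbation determinant of the two resolvents. It is meromorphic in $\C$, and its order at $\lambda$ is the algebraic multiplicity of $\lambda$ for $A$ minus that for $A_0$; see~\cite[Section~IV.3]{gk69}. If $\lambda$ is not an eigenvalue of $A$ either, then
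\begin{equation}\label{eq:RT}
 R(\lambda) = (A+q)^{-1}(1+T)^{-1}W , \qquad (1+T)^{-1} = (1 + (\lambda+q)R(\lambda))W^{-1} .
\end{equation}

\begin{lemma}
\label{lem:det}
Suppose that $\bigl|\log(|\lambda|/q)\bigr| \le \alpha/6$, and that the distance from $\lambda$ to the spectrum of $A_0$ is at least $qr^{-2}$. If $\lambda$ is not an eigenvalue of $A$, then
\begin{align}
 |\Delta(\lambda)|\,(1 + \|R(\lambda)\|) & \le \exp(C\alpha^{-1}\log^3 r) , \label{eq:upper} \\
 \log|\Delta(\lambda)| & \ge -C\alpha^{-1}(\log r)^2 \log(2 + q\|R(\lambda)\|) . \label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
We claim that $T = T_1 + T_2$, where $T_1$ has rank $m \le C\log^2 r$, $\|T_1\| \le Cr^2$ and $\|T_2\|_{\mathrm{tr}} \le C/\alpha$.

We have $\|W\| \le Cr^2$. By Lemma~\ref{lem:curve}(b), the restriction of $W$ to the Fourier modes with $2\pi|n|/L > 2r$ has norm at most $C/\alpha$. There are at most $Cr$ other modes. If $|s| > r^5$, then the Fourier coefficients of $e_s$ are bounded by $C\|e_s\|_1 \le Cr^{-5/2}$. Hence $\|We_s\|_2 \le C/\alpha$ for $|s| > r^5$.

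The vectors $e_s$ with $|s| \le r^5$ lie within distance $r^{-2}$ of a subspace of dimension at most $C\log^2 r$. Indeed, for $s_0/2 \le s \le s_0$ we have
\[
 e^{-sy} = \sum_{n=0}^\infty \frac{(s_0-s)^n}{n!}\, y^n e^{-s_0 y} ,
\]
and the $n$-th term has norm at most $2^{-n}(2s_0)^{-1/2}$ in $L^2(0,\infty)$. Thus, $C\log r$ terms suffice for each dyadic range of $|s|$ between $1$ and $r^5$; for positive exponents we replace $y$ by $L-y$. For $|s| \le 1$ we use Taylor polynomials of degree $C\log r$.

Define $T_1$ as $T$, but with the integral in~\eqref{eq:V} restricted to $|s| \le r^5$, and with $e_s$ replaced by its projection onto the above subspace. Since $|\lambda+q| \le Cq$, the claim follows from~\eqref{eq:V}.

Both $|\Delta|$ and $|\Delta|\,\|(1+T)^{-1}\|$ are bounded by $\prod_j (1 + s_j(T))$, where $s_j(T)$ are the singular values; see~\cite[Section~IV.1 and Theorem~V.5.1]{gk69}. We have $\|T\| \le Cr^2$ and $s_{j+m}(T) \le s_j(T_2)$, so this product is at most $(Cr^2)^m e^{C/\alpha}$. Together with~\eqref{eq:RT}, this proves~\eqref{eq:upper}.

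Next, $|\Delta|^2 = \det(1+Y)$, where $Y = T + T^* + T^*T$. Let $y_j$ be the negative eigenvalues of $Y$. They satisfy $1 + y_j \ge \|(1+T)^{-1}\|^{-2}$. On the kernel of $T_1$, the quadratic form of $Y$ dominates that of $T_2 + T_2^*$. By the min-max principle, $\sum_j |y_j| \le m + 2\|T_2\|_{\mathrm{tr}}$. Considering separately $y_j \ge -\frac12$ and $y_j < -\frac12$, we find that
\[
 \log(1+y_j) \ge -C|y_j|\log(2 + \|(1+T)^{-1}\|) .
\]
We sum over $j$ and use~\eqref{eq:RT}, with $\|W^{-1}\| \le C$, to obtain~\eqref{eq:lower}.
\end{proof}

\section{Estimates of the resolvent}
\label{sec:res}

\subsection{Factorisation with a complex parameter}

We factorise $1 - f/\lambda$ in such a way that the index appears only in the growth of the factors at infinity. The following lemma is proved in Section~\ref{sec:proof}.

\begin{lemma}
\label{lem:factor}
There is an absolute constant $p$ such that the following holds for every $K > 0$. Suppose that $\lambda \notin E$, $\im\lambda \ge 0$ and $q = |\lambda|$ is large enough, and write $r, d, k$ for $r(\lambda), d(\lambda), k(\lambda)$. Then there are holomorphic functions $F_\pm$ in $\C_\pm$, continuous up to $\R\setminus\{0\}$, such that $F_+F_- = 1 - f/\lambda$ on $\R\setminus\{0\}$, and:
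\begin{enumerate}
\item $F_\pm(\xi) = \psi_\pm(\mp i\xi)(1 \mp i\xi/r)^{\pm k} B_\pm(\xi)$, where $\bigl|\log|B_\pm|\bigr| \le C\log^2(2/d)$ in $\C_\pm$;
\item $|F_\pm(\xi)| \le C(1+|\xi|)^p$ for $\xi \in \Gamma_\pm\setminus\{0\}$;
\item $F_\pm(\xi) \to 1$ as $|\lambda| \to \infty$, for every fixed $\xi \in \C_\pm$.
\end{enumerate}
\end{lemma}

In this section and in the next one we take $K = (2p+7)/L$.

\subsection{One jump across the interval}

The next result is the key step of our argument.

\begin{theorem}
\label{thm:res}
If $\lambda \notin E$ and $|\lambda|$ is large enough, then $\lambda$ is not an eigenvalue of $A$, and
\begin{equation}\label{eq:res}
 \log\|R(\lambda)\| \le C\log^2\frac{2}{d(\lambda)} + 2|k(\lambda)|\log r(\lambda) \le C\log^2 r(\lambda) .
\end{equation}
\end{theorem}

\begin{proof}
The second inequality follows from Lemma~\ref{lem:E}. We divide the proof of the first one into five steps.

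\emph{Step 1: reductions.}
We may assume that $\im\lambda \ge 0$, and we use the notation of Lemma~\ref{lem:factor}. Passing from $X_t$ to $-X_t$ replaces $A$ by a unitarily equivalent operator, preserves $E$, $r$ and $d$, and changes the sign of $k$. We may therefore assume that $k \in \{0,1\}$.

We claim that $k = 1$ implies $\nu(L) > 0$. If $\nu(L) = 0$, then, by complete monotonicity, $X_t$ has no positive jumps. Since $-X_t$ is not a subordinator, the supremum at an exponential time is exponentially distributed~\cite[Corollary~VII.2]{b96}. Hence $1 + f(x) = (1 - ix/s_0)\psi(ix)$ for some $s_0 > 0$ and some Bernstein function $\psi$. It follows that $\Arg(1+f(x)) \le s_0/x$ for $x > 0$, and so $\Arg f(x) \le C/x$ for large $x$. If $k = 1$, then $|\lambda - f(r)| \le q\Arg f(r) \le Cq/r$, which contradicts $\lambda \notin E$.

Let $u$ be in the domain of $A$, and let $h = (A-\lambda)u$ satisfy $\|h\|_2 \le 1$. Let $M = \exp(C\log^2(2/d))$ be the bound for $|B_\pm|$ and $1/|B_\pm|$. Since $A$ has compact resolvent, it suffices to prove that $\|u\|_2 \le Cr^{2k}M^2$.

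\emph{Step 2: the Fourier transform of the equation.}
We apply~\eqref{eq:dynkin} with $g = h + (\lambda+q)u$. Since $\hat U = 1/(q+f)$, we obtain
\begin{equation}\label{eq:fourier}
 (f-\lambda)\hat u = \hat h - a_- - e^{i\xi L}a_+
\end{equation}
on $\R$, where
\begin{align*}
 a_-(\xi) & = \int_0^L g(x)\, \ex^x\bigl[e^{-q\tau + i\xi X_\tau}; X_\tau \le 0\bigr] dx , \\
 a_+(\xi) & = \int_0^L g(x)\, \ex^x\bigl[e^{-q\tau + i\xi(X_\tau - L)}; X_\tau \ge L\bigr] dx .
\end{align*}
The functions $a_\pm$ are bounded and holomorphic in $\C_\pm$, and continuous up to $\R$. By~\eqref{eq:gs}, $a_\pm(\pm iy)/\psi_\pm(y) \to 0$ as $y \to \infty$. Let $b_\pm = a_\pm/F_\pm$. By Lemma~\ref{lem:factor}(a), $b_\pm(\xi) = O(1+|\xi|)$ in $\C_\pm$, and
\begin{equation}\label{eq:decay}
 b_\pm(\pm iy) = o(y^{\mp k}) \qquad \text{as } y \to \infty .
\end{equation}
Define $h_- = \hat h/F_-$ and $h_+ = e^{-i\xi L}\hat h/F_+$ on $\R$, and
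\[
 \sigma_\pm(\xi) = e^{\pm i\xi L} F_\pm(\xi)^2\, \frac{f(\xi)}{\lambda - f(\xi)} .
\]
By~\eqref{eq:E}, $\sigma_\pm$ is holomorphic in a neighbourhood of $\Omega \cap \C_\pm$, and it is polynomially bounded on this set. On $\Gamma_\pm$ we have $|e^{\pm izL}| = (1+|\re z|)^{-KL}$. Thus, \eqref{eq:E}, Lemma~\ref{lem:factor}(b) and the choice of $K$ give
\begin{equation}\label{eq:sigma}
 |\sigma_\pm(z)| \le Cq^{-1}(1+|z|)^{-4} , \qquad z \in \Gamma_\pm .
\end{equation}
On $\R$ we have $e^{\pm i\xi L}F_\pm/F_\mp = e^{\pm i\xi L}F_\pm^2 + \sigma_\pm$. Dividing~\eqref{eq:fourier} by $F_-$ and by $e^{i\xi L}F_+$, we get
\begin{equation}\label{eq:pair}
\begin{aligned}
 b_- - h_- + \sigma_+b_+ & = \lambda F_+\hat u - e^{i\xi L}F_+^2 b_+ , \\
 b_+ - h_+ + \sigma_-b_- & = \lambda F_- e^{-i\xi L}\hat u - e^{-i\xi L}F_-^2 b_- .
\end{aligned}
\end{equation}
The right-hand sides are holomorphic and polynomially bounded in $\C_+$ and in $\C_-$, respectively.

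\emph{Step 3: integral equations.}
Lemma~\ref{lem:factor}(a) implies the following bounds in $L^2(\R)$:
\begin{equation}\label{eq:h}
 \|(\xi+i)^{-k}h_-\|_2 + \|h_+\|_2 \le CM , \qquad \|(\xi+i)^k h_+\|_2 \le Cr^kM .
\end{equation}
Let $\Pi_\pm$ be the orthogonal projections onto the Hardy spaces $H^2(\C_\pm)$, and define
\begin{gather*}
 H_+ = \Pi_+h_+ , \qquad H_- = (\xi+i)^k\, \Pi_-\bigl((\xi+i)^{-k}h_-\bigr) , \\
 I_\pm(\xi) = \pm\frac{1}{2\pi i} \int_{\Gamma_\pm} \frac{\sigma_\pm(z)b_\pm(z)}{z-\xi}\, dz .
\end{gather*}
We claim that for some constant $b_0$, which is zero if $k = 0$,
\begin{equation}\label{eq:system}
 b_- = b_0 + H_- + I_+ \quad \text{in } \C_- , \qquad b_+ = H_+ + I_- \quad \text{in } \C_+ .
\end{equation}
Indeed, $\Theta = b_- - H_- - I_+$ is holomorphic in $\C_-$, and on $\R$ we have
\[
 \Theta = (b_- - h_- + \sigma_+b_+) + (h_- - H_-) - (I_+ + \sigma_+b_+) .
\]
Each of the three terms extends holomorphically to $\C_+$. For the first one this follows from~\eqref{eq:pair}. The second one belongs to $(\xi+i)^k H^2(\C_+)$. By the Sokhotski--Plemelj formula, the third one is continued above $\Gamma_+$ by $I_+$. Boundary values on $\R\setminus\{0\}$ are attained locally in $L^2$, so, by Morera's theorem, $\Theta$ extends holomorphically to $\C\setminus\{0\}$.

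The density of $I_+$ is bounded and integrable, and hence $I_+(\xi) = O(\log(2 + 1/\dist(\xi,\Gamma_+)))$. Therefore, the area integral of $|\Theta|^2$ over a disk centred at $0$ is finite, and it grows at most polynomially with the radius. It follows that the singularity at $0$ is removable, and that $\Theta$ is a polynomial. By~\eqref{eq:decay}, $\Theta(-iy) = o(y^k)$, which proves the first equality in~\eqref{eq:system}. The same argument shows that $b_+ - H_+ - I_-$ is a polynomial. It tends to zero along the positive imaginary axis, and our claim is proved.

If $k = 1$, then $\|h_+\|_1 \le CrM$ by~\eqref{eq:h}, and $H_+$ is the Cauchy integral of $h_+$. We multiply the second equality in~\eqref{eq:system} by $\xi = iy$ and let $y \to \infty$. By~\eqref{eq:decay} and dominated convergence,
\begin{equation}\label{eq:moment}
 \int_{\Gamma_-} \sigma_-(z)b_-(z)\, dz = \int_\R h_+(z)\, dz .
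\end{equation}

\emph{Step 4: the case $k = 0$.}
For a function $v$ on $\Gamma_+$ or $\Gamma_-$, let $\|v\|_*$ be the $L^2$ norm of $(1+|z|)^{-2}v(z)$ with respect to arc length. Both $\|b_+\|_*$ and $\|b_-\|_*$ are finite. If $z \in \Gamma_\pm$ and $\xi \in \R \cup \Gamma_\mp$, then $|z-\xi| \ge |\im z| \ge c|z|/(1+|z|)$. Since $|\xi| \le |z-\xi| + |z|$, it follows that
\[
 \frac{1}{|z-\xi|} \le C\, \frac{1+|z|}{|z|+|\xi|} .
\]
By Hilbert's inequality, the kernel $1/(x+y)$ defines a bounded operator on $L^2(0,\infty)$. Together with~\eqref{eq:sigma} and~\eqref{eq:h}, this yields
\begin{equation}\label{eq:I}
 \|I_\pm\|_{L^2(\R)} + \|I_\pm\|_{L^2(\Gamma_\mp)} \le Cq^{-1}\|b_\pm\|_* , \qquad \|H_\pm\|_* \le CM .
\end{equation}
The first bound remains true if the density of $I_\pm$ is multiplied by $z$. We insert~\eqref{eq:I} into~\eqref{eq:system}. Since $q$ is large, we obtain, for both values of $k$,
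\begin{equation}\label{eq:b}
 \|b_- - b_0\|_* + \|b_+\|_* \le CM + Cq^{-1}|b_0| .
\end{equation}
Equation~\eqref{eq:fourier} can be written as
\begin{equation}\label{eq:u}
 -\lambda\hat u = \frac{\hat h}{F_+F_-} - \frac{b_-}{F_+} - e^{i\xi L}\frac{b_+}{F_-} ,
\end{equation}
and the first term on the right has norm at most $CM^2$ in $L^2(\R)$. If $k = 0$, then $b_0 = 0$ and $|1/F_\pm| \le M$. Moreover, $\|b_\pm\|_{L^2(\R)} \le CM$ by~\eqref{eq:h}, \eqref{eq:system}, \eqref{eq:I} and~\eqref{eq:b}. Thus, $\|u\|_2 \le CM^2$, as desired.

\emph{Step 5: the case $k = 1$.}
It remains to estimate $b_0$. By Lemma~\ref{lem:factor}(c), \eqref{eq:sigma} and dominated convergence, as $|\lambda| \to \infty$,
\begin{equation}\label{eq:jump}
 \lambda \int_{\Gamma_-} \sigma_-(z)\, dz \longrightarrow \int_{\Gamma_-} e^{-izL}f(z)\, dz = -2\pi\nu(L) .
\end{equation}
To verify the last equality, we use~\eqref{eq:int}. On $\Gamma_-$, the expression in brackets there is bounded by $C(1+|z|)^2(1+|s|)^{-2}$, so Fubini's theorem applies. We close the contour in the lower half-plane. Polynomials contribute nothing, while the integral of $e^{-izL}z/(z+is)$ is equal to $-2\pi se^{-sL}$ if $s > 0$, and to $0$ if $s < 0$. This proves~\eqref{eq:jump}.

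By Step~1, $\nu(L) > 0$. We write $b_- = b_0 + (b_- - b_0)$ in~\eqref{eq:moment} and multiply by $\lambda$. Using~\eqref{eq:jump}, \eqref{eq:sigma} and~\eqref{eq:b}, we find that for large $q$,
\[
 \pi\nu(L)|b_0| \le q\|h_+\|_1 + C\|b_- - b_0\|_* \le CqrM + Cq^{-1}|b_0| .
\]
Hence $|b_0| + \|b_-\|_* + \|b_+\|_* \le CqrM$. By~\eqref{eq:system}, $\|(\xi+i)^{-1}b_-\|_{L^2(\R)} \le CqrM$.

Furthermore, $\xi/(z-\xi) = z/(z-\xi) - 1$. By~\eqref{eq:moment}, the function $\xi b_+(\xi)$ is therefore the sum of the Cauchy integrals which define $H_+$ and $I_-$, with both densities multiplied by $z$. Thus, \eqref{eq:h} and the remark after~\eqref{eq:I} give $\|(\xi+i)b_+\|_{L^2(\R)} \le CrM$. On $\R$ we have $|1/F_+| \le rM/|\xi+i|$ and $|1/F_-| \le M|\xi+i|$. By~\eqref{eq:u}, we conclude that $\|u\|_2 \le Cr^2M^2$.
\end{proof}

\section{Weyl's law and completeness}
\label{sec:count}

We first combine the results of the last two sections on a circle which crosses the set $E$.

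\begin{proposition}
\label{prop:circle}
Let $r$ be regular and large enough, $q = |f(r)|$ and $\alpha = \alpha(r)$. Then:
\begin{enumerate}
\item $|N(q) - Lr/\pi| \le C\alpha^{-2}\log^5 r$;
\item $\int_{-\pi}^\pi \log^+\|R(qe^{i\theta})\|\, d\theta \le C(1 + w(r)\log r)$;
\item for some $q' \in [q, |f(2r)|]$ we have $\|R(\lambda)\| \le \exp(C\alpha^{-2}\log^5 r)$ whenever $|\lambda| = q'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the coordinate $\omega$, where $\lambda = qe^\omega$, in the strip $|\re\omega| \le \alpha/6$. In this strip $r(\lambda) \in [r/2,2r]$ by Lemma~\ref{lem:curve}(b). Let $\delta(\theta)$ be the distance, modulo $2\pi$, from $\theta$ to $\{\Arg f(r), -\Arg f(r)\}$.

\emph{Step 1: the position of $E$.}
Suppose that $\omega$ is in the strip and $\lambda \in E$, and let $x$ be as in the definition of $E$. Then $|x|$ is large. If $|x| < r/2$, then Lemma~\ref{lem:curve}(b) and~\eqref{eq:regular} give
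\[
 \log|\lambda/f(x)| \ge \tfrac12\log|f(r)/f(x)| \ge c|x|^{-1/4} ,
\]
which is impossible. Hence $|x| \ge r/2$, and so $|\lambda/f(x) - 1| \le Cr^{-1}\log r$. By Lemma~\ref{lem:curve}(c), for some constant $C_1 \ge 1$,
\[
 \delta(\im\omega) \le C_1\alpha^{-1}\bigl(|\re\omega| + r^{-1}\log r\bigr) .
\]
Let $\ro = 4C_1(\alpha r)^{-1}\log r$ and $c_1 = 1/(20C_1)$. By~\eqref{eq:regular}, $\ro/\alpha \to 0$ as $r \to \infty$. It follows that if $\delta(\theta) \ge \ro$, then the disk
\[
 D_\theta = \{\omega : |\omega - i\theta| \le c_1\alpha\delta(\theta)\}
\]
lies in the strip and contains no point which corresponds to $E$.

\emph{Step 2: away from the curve.}
Suppose that $\delta(\theta) \ge \ro$ and $\omega \in D_\theta$. By~\eqref{eq:E} for $|x| \le 2r$, and by Lemma~\ref{lem:curve}(b) and~\eqref{eq:regular} for $|x| > 2r$, we have $|\lambda - f(x)| \ge cq/r$ for all real $x$. Thus, Lemma~\ref{lem:det} and Theorem~\ref{thm:res} show that $\log|\Delta|$ is harmonic in $D_\theta$, with absolute value at most $C\alpha^{-1}\log^4 r$. Consequently, if $0 \le \eps \le \frac12 c_1\alpha\ro$, then
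\[
 \biggl|\frac{d\log\Delta}{d\omega}\biggr| \le \frac{C\log^4 r}{\alpha^2\delta(\theta)} \qquad \text{at } \omega = \eps + i\theta .
\]
The variation of $\arg\Delta(qe^{\eps+i\theta})$ over the set where $\delta(\theta) \ge \ro$ is therefore at most $C\alpha^{-2}\log^5 r$.

Now let $\lambda = qe^{i\theta}$, and choose a real $x$ with $|\lambda - f(x)| = q\,d(\lambda)$. If $d(\lambda) \le \frac12$, then $\bigl|\log(|f(x)|/q)\bigr|$ and the angle between $\lambda$ and $f(x)$ are at most $Cd(\lambda)$. By Lemma~\ref{lem:curve}(c), we have $d(\lambda) \ge c\,\delta(\theta)^2$, and this is trivially true also when $d(\lambda) > \frac12$. Moreover, $k(\lambda) = 0$ unless $|\theta| < |\Arg f(r)| \le w(r)$. By~\eqref{eq:res}, the set where $\delta(\theta) \ge \ro$ contributes at most $C(1 + w(r)\log r)$ to the integral in~(b).

\emph{Step 3: crossing the curve.}
The set where $\delta(\theta) < \ro$ consists of one or two intervals of length at most $4\ro$. Let $J$ be one of them, let $\theta_0$ be an endpoint of $J$, and write $\omega_0 = i\theta_0$ and $\Lambda = \alpha^{-2}\log^4 r$. Let $\omega_1, \dots, \omega_m$ be the points of the disk $|\omega - \omega_0| < 40\ro$ which correspond to eigenvalues of $A_0$, repeated according to multiplicity. By Lemma~\ref{lem:curve}(b), $m \le C(1 + \ro r/\alpha) \le C\alpha^{-2}\log r$. The function
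\[
 G(\omega) = \Delta(qe^\omega) \prod_{j=1}^m \frac{\omega - \omega_j}{\ro}
\]
is holomorphic in this disk, and its zeroes correspond to the eigenvalues of $A$, with algebraic multiplicities. Hence $G(\omega)R(qe^\omega)$ is holomorphic there too.

Some circle with centre $\omega_0$ and radius in $[20\ro, 30\ro]$ is at distance at least $\ro/(m+1) \ge c\alpha/r$ from all $\omega_j$. On this circle~\eqref{eq:upper} applies, and the maximum principle gives
\begin{equation}\label{eq:G}
 |G(\omega)| + \|G(\omega)R(qe^\omega)\| \le e^{C\Lambda} , \qquad |\omega - \omega_0| \le 20\ro .
\end{equation}
None of the points $\omega_1, \dots, \omega_m$ lies in $D_{\theta_0}$. By Step~2,
\[
 |G(\omega_0)| \ge (c_1\alpha)^m |\Delta(qe^{\omega_0})| \ge e^{-C\Lambda} .
\]
By Jensen's formula, $G$ has at most $C\Lambda$ zeroes $z_j$ with $|z_j - \omega_0| \le 10\ro$. By Landau's lemma~\cite[Section~3.9, Lemma~$\alpha$]{t86},
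\begin{equation}\label{eq:landau}
 \biggl|\frac{G'(\omega)}{G(\omega)} - \sum_j \frac{1}{\omega - z_j}\biggr| \le \frac{C\Lambda}{\ro} , \qquad |\omega - \omega_0| \le 5\ro .
\end{equation}
Integrating from $\omega_0$ and using~\eqref{eq:G}, we find that in the same disk
\begin{equation}\label{eq:cross}
 \log\|R(qe^\omega)\| \le C\Lambda + \sum_j \log\frac{15\ro}{|\omega - z_j|} .
\end{equation}

\emph{Step 4: conclusion.}
Choose $\eps > 0$ so small that neither $A$ nor $A_0$ has an eigenvalue with $q < |\lambda| \le qe^\eps$. By~\eqref{eq:landau}, the variation of $\arg\Delta(qe^{\eps+i\theta})$ over $J$ is at most $C\Lambda$. Since $A_0$ has $Lr/\pi + O(1)$ eigenvalues with $|\lambda| \le q$, part~(a) follows from Step~2 and the argument principle.

By~\eqref{eq:cross}, the contribution of $J$ to the integral in~(b) is at most $C\Lambda\ro \le C\alpha^{-3}r^{-1}\log^5 r$. This is bounded, by~\eqref{eq:regular}, and (b) follows.

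Finally, choose $\eps \in [0, \frac12 c_1\alpha\ro]$ at distance at least $c\alpha\ro/\Lambda$ from the real parts of all $z_j$, for both intervals $J$. Then~(c) holds with $q' = qe^\eps$, by~\eqref{eq:cross} when $\delta(\theta) < \ro$ and by~\eqref{eq:res} otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compactness of the resolvent is proved in Proposition~\ref{prop:trace}, and part~(d) is contained in Theorem~\ref{thm:res}.

\emph{Step 1: completeness.}
Suppose that $h$ is orthogonal to all generalised eigenfunctions, and let $v \in L^2(0,L)$. The principal part of $R(\lambda)v$ at every pole takes values in the span of generalised eigenfunctions. Hence $\Phi(\lambda) = \langle R(\lambda)v, h\rangle$ is an entire function. By Lemma~\ref{lem:regular}(b) and Proposition~\ref{prop:circle}(b), there are arbitrarily large $q$ such that the mean value of $\log^+|\Phi|$ over $|\lambda| = q$ is at most $C\log q$. By subharmonicity, $|\Phi(\lambda)| \le q^{3C}$ for $|\lambda| \le q/2$, so $\Phi$ is a polynomial. However, $\|R(-s)\| \le 1/s$ for $s > 0$, and thus $\Phi = 0$. It follows that $h$ is orthogonal to the domain of $A$, that is, $h = 0$. This proves~(a).

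\emph{Step 2: the moduli of the eigenvalues.}
By Proposition~\ref{prop:circle}(a) and~\eqref{eq:regular}, $N(|f(r)|) \sim Lr/\pi$ as $r \to \infty$ along regular numbers. List the eigenvalues as $\tilde\lambda_1, \tilde\lambda_2, \dots$ in order of non-decreasing modulus, with the non-real ones in consecutive conjugate pairs, and let $r_j = \pi j/L$.

Fix $\eps > 0$. For large $j$, Lemma~\ref{lem:regular}(a) provides regular $r'$ and $r''$ such that both $\log|f(r_j)/f(r')|$ and $\log|f(r'')/f(r_j)|$ lie in $[\eps, 2\eps]$. Since $\alpha \le 2$, we have $r' \le e^{-\eps/2}r_j$ and $r'' \ge e^{\eps/2}r_j$. Therefore, $N(|f(r')|) < j < N(|f(r'')|)$ for large $j$, and so $|f(r')| < |\tilde\lambda_j| \le |f(r'')|$. We conclude that $|\tilde\lambda_j| \sim |f(r_j)|$.

\emph{Step 3: the arguments of the eigenvalues.}
By~(d), for large $j$ there are $x_j \to \infty$ and signs $\eta_j$ such that
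\begin{equation}\label{eq:xj}
 \tilde\lambda_j = f(\eta_jx_j)\bigl(1 + O(x_j^{-1}\log x_j)\bigr) .
\end{equation}
By Step~2, $|f(x_j)| \sim |f(r_j)|$. Lemma~\ref{lem:curve}(c) improves this to $f(x_j) \sim f(r_j)$, and hence $\tilde\lambda_j \sim f(\eta_jr_j)$.

The members of a conjugate pair can be given opposite signs. For a real eigenvalue both signs are admissible, and we let them alternate. The partial sums of $\eta_j$ are then bounded, whichever signs are assigned to the initial terms. For $n \ge 1$, let $\lambda_n$ be the $n$-th eigenvalue with sign $+1$, and let $\lambda_{1-n}$ be the $n$-th one with sign $-1$. If $\lambda_n$ is the term $\tilde\lambda_j$, then $\eta_jr_j = 2\pi n/L + O(1)$. By~\eqref{eq:prime}, $f(\eta_jr_j) = f(2\pi n/L)(1 + O(1/|n|))$, and (b) follows.

\emph{Step 4: the error term.}
Assume~\eqref{eq:scaling}. By Lemma~\ref{lem:regular}(c) and Proposition~\ref{prop:circle}(a), $N(|f(r)|) = Lr/\pi + O(\log^5 r)$ for all large $r$. Hence $|\tilde\lambda_j| = |f(y_j)|$ with $y_j = r_j + O(\log^5 j)$. Since $\alpha \ge c$ near infinity, \eqref{eq:xj} implies that $\log(x_j/y_j) = O(x_j^{-1}\log x_j)$. Thus, $x_j = r_j + O(\log^5 j)$, and (c) follows from~\eqref{eq:xj} and~\eqref{eq:prime}.
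\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
By~\eqref{eq:int} and the Cauchy--Schwarz inequality, for $x \ge 1$,
\[
 \biggl|\frac{\im f(x)}{x} - \im f(1)\biggr| \le \int \frac{x^2\, \mu(ds)}{(1+s^2)(x^2+s^2)} \le C\biggl(\int \frac{x^2}{x^2+s^2}\, \frac{\mu(ds)}{|s|}\biggr)^{1/2} \le C\sqrt{\re f(x)} .
\]
Our assumption on $\re f$ therefore implies that $|f(x)|x^{-1}\log x = o(\re f(x))$.

For large $j$, let $q_j$ be the radius given by Proposition~\ref{prop:circle}(c) for $r = 4^j$. Let $m_j$ be the infimum of $\re f(x)$ over $x \ge 4^j/2$, so that $m_j/j^5 \to \infty$. If $\lambda \in E$ and $|\lambda| \ge q_j$, then, by Lemma~\ref{lem:curve}(b), the corresponding $x$ satisfies $|x| \ge 4^j/2$. Hence $\re\lambda \ge m_j/2$.

It follows that all eigenvalues with $q_j < |\lambda| < q_{j+1}$ lie in the part $D_j$ of this annulus where $\re\lambda > m_j/4$. The boundary of $D_j$ has length at most $e^{Cj}$. On this boundary $\|R(\lambda)\| \le \exp(Cj^5)$, by Proposition~\ref{prop:circle}(c) on the circular arcs and by Theorem~\ref{thm:res} on the vertical segments. Therefore,
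\[
 \|P_t(Q_{j+1} - Q_j)\| = \frac{1}{2\pi}\biggl\|\int_{\partial D_j} e^{-t\lambda}R(\lambda)\, d\lambda\biggr\| \le \exp\bigl(Cj^5 - \tfrac14 tm_j\bigr) .
\]
This is summable, so $P_tQ_j$ converges in norm. The limit agrees with $P_t$ on generalised eigenfunctions, and by Theorem~\ref{thm:main}(a) it is equal to $P_t$.

Finally, $e^{-tf} \in L^2(\R)$ for every $t > 0$. Hence $X_t$ has a square integrable density, and $P_t$ is bounded from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$. Thus, $P_t(1-Q_j) = P_{t/3}\bigl(P_{t/3}(1-Q_j)\bigr)P_{t/3}$ tends to zero as an operator from $L^1$ to $L^\infty$, which is the asserted convergence of the kernels.
\end{proof}

\section{Estimates of the complex Wiener--Hopf factors}
\label{sec:proof}

In this section we prove Lemma~\ref{lem:factor}. The factors $B_\pm$ are exponentials of a Cauchy integral. A bounded function which varies on the logarithmic scale has a bounded conjugate function if it is even, so the main task is to estimate the odd part of the argument of $B_+B_-$.

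\begin{proof}[Proof of Lemma~\ref{lem:factor}]
\emph{Step 1: the logarithm.}
We write $\Log$ for the principal branch, and for $z \in \R$ we define
\[
 \ell(z) = \log\Bigl(1 - \frac{f(z)}{\lambda}\Bigr) - \Log\Bigl(1 + \frac{f(z)}{q}\Bigr) + 2ik\arctan\frac zr , \qquad \beta(z) = \im\ell(z) .
\]
Here the first logarithm is continuous on $\R$ and vanishes at $0$. For $|z| \le r$ it is principal. For $\pm z \ge r$ it is equal to
\[
 \Log\frac{f(z)}{q} + i(\pi - \Arg\lambda) + \Log\Bigl(1 - \frac{\lambda}{f(z)}\Bigr) - 2\pi ij_\pm
\]
with some integers $j_\pm$. To find them, note that $f(\pm r)/\lambda = e^{i\theta}$, where $\theta = \pm\Arg f(r) - \Arg\lambda$ and $0 < |\theta| < 2\pi$, and that $\Arg(1 - e^{i\theta}) = \frac12(\theta - \pi\sign\theta)$. Thus, $j_\pm = 1$ if $\theta > 0$, and $j_\pm = 0$ otherwise. In particular, $j_+ - j_- = k$. Let
\[
 g(z) = \begin{cases}
 \Arg(1 - f(z)/\lambda) - \Arg(1 + f(z)/q) & \text{if } |z| < r , \\
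 \Arg(1 - \lambda/f(z)) - \Arg(1 + q/f(z)) & \text{if } |z| > r .
 \end{cases}
\]
The above formulae show that $|\beta| \le 4\pi$, and that for $z > 0$, $z \ne r$,
\begin{equation}\label{eq:odd}
 |\beta(z) - \beta(-z)| \le |g(z) - g(-z)| + 4\min\{z/r, r/z\} .
\end{equation}
Since $\re f \ge 0$, we have $|q+f| \ge (q+|f|)/\sqrt2$. Using the definition of $d$, \eqref{eq:E} and~\eqref{eq:prime}, we obtain
\begin{equation}\label{eq:ell}
 -\min\bigl\{\log(3/d),\, C + \log(1+|z|)\bigr\} \le \re\ell(z) \le \log\sqrt2 , \qquad |z\beta'(z)| \le C/d .
\end{equation}

\emph{Step 2: the odd part.}
We claim that
\begin{equation}\label{eq:oddint}
 \int_0^\infty |\beta(z) - \beta(-z)|\, \frac{dz}{z} \le C\log^2\frac2d , \qquad \int_0^1 |\beta(z) - \beta(-z)|\, \frac{dz}{z} \le C .
\end{equation}
For $z > 0$, let $t = \bigl|\log(|f(z)|/q)\bigr|$. In the definition of $g$, replace $f(z)$ by a point $\zeta$ which moves from $f(-z)$ to $f(z)$ along the circle $|\zeta| = |f(z)|$ in the right half-plane. The angle of this arc is at most $2w(z)$. The angular derivatives of the two terms are bounded by $\min\{q,|\zeta|\}/|\lambda - \zeta|$ and $\min\{q,|\zeta|\}/|q + \zeta|$, and hence by $1/(e^t-1)$. If $t \le \log2$ and $w(z) \le d/8$, then the arc has length at most $dq/2$, and the derivatives are also bounded by $2/d$. Since $|g| \le \pi$, it follows that in all cases
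\[
 |g(z) - g(-z)| \le C\min\biggl\{1, \frac{w(z)}{\max\{d,\, e^t-1\}}\biggr\} .
\]
We integrate this bound with the help of Lemma~\ref{lem:curve}(d). The interval where $t \le d$ contributes at most $C\log(2/d)$; here we take $\eps = d$. So do the two intervals where $2^jd \le t \le 2^{j+1}d$, for each $j \ge 0$ with $2^jd \le 1$; here we take $\eps = 2^jd$. For $n \ge 1$, the two intervals where $n \le t \le n+1$ contribute at most $Ce^{-n}$. If $q$ is large, only intervals of the last kind meet $(0,1)$. Together with~\eqref{eq:odd}, this proves~\eqref{eq:oddint}.

\emph{Step 3: the Cauchy integral.}
For $\xi = x + iy \in \C_\pm$ we set
\[
 B_\pm(\xi) = \exp\biggl(\pm\frac{1}{2\pi i} \int_\R \Bigl(\frac{1}{z-\xi} - \frac{z}{1+z^2}\Bigr) \ell(z)\, dz\biggr) ,
\]
and we define $F_\pm$ by the formula in part~(a). The function $\ell$ is bounded, and it is smooth on $\R\setminus\{0\}$. Hence $B_\pm$ are continuous up to this set, and $B_+B_- = e^\ell$ there. Equivalently, $F_+F_- = 1 - f/\lambda$. We have
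\begin{equation}\label{eq:B}
 2\pi\log|B_\pm(\xi)| = \int_\R \frac{|y|\re\ell(z)}{|z-\xi|^2}\, dz \pm \biggl(\int_{|\xi|}^1 \frac{\beta(z) - \beta(-z)}{z}\, dz + \mathcal{E}(\xi) - \mathcal{E}(i)\biggr) ,
\end{equation}
where
\[
 \mathcal{E}(\xi) = \int_\R \biggl(\frac{z-x}{(z-x)^2+y^2} - \frac{\mathbf{1}_{\{|z|>|\xi|\}}}{z}\biggr) \beta(z)\, dz .
\]
By scaling, the $L^1$ norm of the kernel in $\mathcal{E}(\xi)$ depends only on $\xi/|\xi|$. For $|\xi| = 1$ the kernel is $O(z^{-2})$ when $|z| \ge 2$, and its absolute integral over $|z| \le 2$ is $O(\log(2/|y|))$. Therefore, with an absolute constant $C_0$,
\begin{equation}\label{eq:err}
 |\mathcal{E}(\xi)| \le C_0\log(2|\xi|/|y|) .
\end{equation}
We also have $|\mathcal{E}(\xi)| \le C\log(2/d)$. If $|y| \ge d|\xi|/2$, this follows from~\eqref{eq:err}. Otherwise, consider the interval $|z-x| \le d|x|/2$. The first term of the kernel is odd with respect to $x$, so in its integral over this interval we may replace $\beta(z)$ by $\beta(z) - \beta(x)$. By~\eqref{eq:ell}, this integral is bounded by $C$. The rest of the kernel has $L^1$ norm at most $C\log(2/d)$.

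\emph{Step 4: conclusion.}
The last bound, combined with~\eqref{eq:ell}, \eqref{eq:oddint} and~\eqref{eq:B}, proves~(a).

For $\xi \in \Gamma_\pm\setminus\{0\}$ we have $|\xi|/|y| \le C(1+|\xi|)$. The first integral in~\eqref{eq:B} is at most $\pi\log\sqrt2$. The absolute value of the second one is at most $8\pi\log|\xi|$ if $|\xi| \ge 1$, and, by~\eqref{eq:oddint}, at most $C$ if $|\xi| \le 1$. In view of~\eqref{eq:err}, $|B_\pm(\xi)| \le C(1+|\xi|)^{p-2}$ with an absolute constant $p$. By~\eqref{eq:psi}, each of the other two factors of $F_\pm$ is bounded by $C(1+|\xi|)$, and (b) follows.

Finally, as $|\lambda| \to \infty$, we have $r \to \infty$ and $\ell(z) \to 0$ for every $z$. By~\eqref{eq:ell}, $|\ell(z)| \le C + \log(1+|z|)$, so $B_\pm(\xi) \to 1$ by dominated convergence. The other two factors of $F_\pm$ tend to $1$ as well, by~\eqref{eq:psi}. This proves~(c).
\end{proof}

\begin{thebibliography}{00}

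\bibitem{a00}
T.~S.~Aleroev,
\emph{Completeness of the system of eigenfunctions of a fractional-order differential operator}.
Differ. Equ. 36 (2000): 918--919.

\bibitem{b96}
J.~Bertoin,
\emph{Lévy Processes}.
Cambridge Univ. Press, Cambridge, 1996.

\bibitem{b97}
J.~Bertoin,
\emph{Exponential decay and ergodicity of completely asymmetric Lévy processes in a finite interval}.
Ann. Appl. Probab. 7(1) (1997): 156--169.

\bibitem{bg59}
R.~M.~Blumenthal, R.~K.~Getoor,
\emph{The asymptotic distribution of the eigenvalues for a class of Markov operators}.
Pacific J. Math. 9 (1959): 399--408.

\bibitem{dl22}
Q.~Deng, Y.~Li,
\emph{Spectral analysis of a family of nonsymmetric fractional elliptic operators}.
arXiv:2212.11664.

\bibitem{d70}
M.~M.~Dzhrbashyan,
\emph{A boundary value problem for a Sturm--Liouville type differential operator of fractional order}.
Izv. Akad. Nauk Armyan. SSR Ser. Mat. 5(2) (1970): 71--96.

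\bibitem{gk69}
I.~C.~Gohberg, M.~G.~Kre\u{\i}n,
\emph{Introduction to the Theory of Linear Nonselfadjoint Operators}.
Transl. Math. Monogr. 18, Amer. Math. Soc., Providence, 1969.

\bibitem{kkm16}
K.~Kaleta, M.~Kwaśnicki, J.~Małecki,
\emph{Asymptotic estimate of eigenvalues of pseudo-differential operators in an interval}.
J.~Math. Anal. Appl. 439(2) (2016): 896--924.

\bibitem{kkms10}
T.~Kulczycki, M.~Kwaśnicki, J.~Małecki, A.~Stós,
\emph{Spectral properties of the Cauchy process on half-line and interval}.
Proc. London Math. Soc. 101(2) (2010): 589--622.

\bibitem{kk18}
A.~Kuznetsov, M.~Kwaśnicki,
\emph{Spectral analysis of stable processes on the positive half-line}.
Electron. J.~Probab. 23(10) (2018): 1--29.

\bibitem{k12}
M.~Kwaśnicki,
\emph{Eigenvalues of the fractional Laplace operator in the interval}.
J.~Funct. Anal. 262(5) (2012): 2379--2402.

\bibitem{k19}
M.~Kwaśnicki,
\emph{Fluctuation theory for Lévy processes with completely monotone jumps}.
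Electron. J.~Probab. 24 (2019); arXiv:1811.06617.

\bibitem{k22}
M.~Kwaśnicki,
\emph{Suprema of Lévy processes with completely monotone jumps: spectral-theoretic approach}.
arXiv:2212.11390.

\bibitem{kw26}
M.~Kwaśnicki, J.~Wszoła,
\emph{Dirichlet--Neumann bracketing for nonlocal operators}.
Preprint, 2026, arXiv:2609.24892.

\bibitem{mm82}
A.~S.~Markus, V.~I.~Matsaev,
\emph{Comparison theorems for spectra of linear operators and spectral asymptotics}.
Trudy Moskov. Mat. Obshch. 45 (1982): 133--181.

\bibitem{m21}
J.~Mucha,
\emph{Spectral theory for one-dimensional (non-symmetric) stable processes killed upon hitting the origin}.
arXiv:1910.12821.

\bibitem{p72}
B.~V.~Pal'tsev,
\emph{Expansion in eigenfunctions of integral operators of convolution on a finite interval with kernels whose Fourier transforms are rational. ``Weakly'' nonselfadjoint regular kernels}.
Math. USSR-Izv. 6(3) (1972): 587--630.

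\bibitem{p03}
B.~V.~Pal'tsev,
\emph{Asymptotic behaviour of the spectra of integral convolution operators on a finite interval with homogeneous polar kernels}.
Izv. Math. 67(4) (2003): 695--779.

\bibitem{r83}
L.~C.~G.~Rogers,
\emph{Wiener--Hopf factorization of diffusions and Lévy processes}.
Proc. London Math. Soc. 47(3) (1983): 177--191.

\bibitem{r72}
B.~A.~Rogozin,
\emph{The distribution of the first hit for stable and asymptotically stable walks on an interval}.
Theory Probab. Appl. 17(2) (1972): 332--338.

\bibitem{t86}
E.~C.~Titchmarsh,
\emph{The Theory of the Riemann Zeta-Function}.
Second edition, Oxford Univ. Press, Oxford, 1986.

\bibitem{w90}
H.~Widom,
\emph{Eigenvalue distribution of nonselfadjoint Toeplitz matrices and the asymptotics of Toeplitz determinants in the case of nonvanishing index}.
Oper. Theory Adv. Appl. 48 (1990): 387--421.

\bibitem{z26}
C.~Zhang,
\emph{Eigenvalues and eigenfunctions of the fractional Laplacian on the interval}.
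Preprint, 2026, arXiv:2608.23457.

\end{thebibliography}
\end{document}
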